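# Half-space ergodic numbers and the absence of a local effective condition for the periodic Bernoulli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two questions on the Bernoulli problem, in which a periodically oscillating Neumann condition is imposed on a free boundary. The first is whether the homogenized problem is described by the half-space ergodic number (the end point of the pinning interval), or by any other local boundary condition. The answer is negative in every dimension $n\ge2$, for an open set of media. The second is whether, in the parabolic problem, a front stays at rest when its slope is strictly inside the pinning interval. In the same media we exhibit such a front whose speed is bounded above and below independently of the period.

**Résumé.** En toute dimension $n\geq 2$ et pour un ouvert de milieux périodiques, aucune condition locale au bord ne décrit l'homogénéisation du problème de Bernoulli. Dans le cas parabolique, un front dont la pente est intérieure à l'intervalle d'accrochage peut avancer à vitesse finie et non nulle.

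## 1 Introduction

We consider the limit $\varepsilon\to0$ in the stationary problem
$$\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=Q(x/\varepsilon)\ \text{ on }\partial\{u>0\},\tag{1}$$
and in its parabolic version
$$u_t=\Delta u\ \text{ in }\{u>0\},\qquad |\nabla u|=Q(x/\varepsilon)\ \text{ on }\partial\{u>0\}.\tag{2}$$
Here $x\in\mathbf R^n$, and $Q\ge1$ is continuous and $\mathbf Z^n$-periodic. These are standard models for contact lines and flame fronts. We call $\{u=0\}$ the dry set.

A *supersolution* of (2) is a lower semicontinuous (l.s.c.) function $u\ge0$ such that, whenever $\varphi$ is smooth and $u-\varphi$ has a local minimum at $(x,t)$,
$$\varphi_t-\Delta\varphi\ge0\ \text{ if }u(x,t)>0,\qquad |\nabla\varphi|\le Q(x/\varepsilon)\ \text{ if }u(x,t)=0.$$
The supersolutions of (1) are those independent of $t$.

For oscillating Neumann conditions on a fixed boundary, Arisawa [1] obtained the effective condition from an ergodic number, defined by a problem in a half space. The corresponding number for (1), in the direction of a unit vector $e$, is
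$$d(e)=\sup\left\{\beta>0\ \middle|\ \begin{array}{l}\text{(1) with }\varepsilon=1\text{ has a supersolution }w\text{ in }\mathbf R^n\text{ which vanishes}\\ \text{in a half space, with }w-\beta(x\cdot e)^+\text{ bounded}\end{array}\right\}.$$
It is the upper end point of the *pinning interval* of [9]. The simplest case shows its meaning.

**Example 1.1.** *If $n=1$, then $d(1)=\max Q$.*

*Proof of Example 1.1.* If $Q(y)=\max Q$, then $Q(y)(x-y)^+$ is a supersolution. Conversely, let $y$ be the last zero of an admissible $w$. Since $w$ is concave on $(y,\infty)$, we have $w\ge\beta(x-y)$. Hence $\beta\le Q(y)$. ∎

So $d(e)$ is the largest slope at which the medium holds back a plane front with normal $e$. This suggests the effective condition
$$|\nabla u|\le d(\nabla u/|\nabla u|)\quad\text{on }\partial\{u>0\}.\tag{3}$$
One expects the least supersolutions of (1) to converge to the least supersolution of (3). One also expects a front in the limit of (2) to advance only where equality holds in (3).

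Problem (1) was studied by L. Caffarelli and K.-A. Lee [4], and the closest earlier work is that of W. Feldman [9]. Limits of solutions satisfy (3), and the expected convergence of least supersolutions holds outside a convex set [9] (see also [11], and [12] for a lattice model). For fronts curved in the opposite way, [9] introduces a smaller interval, defined by curved barriers. In the plane it agrees with the pinning interval at irrational directions. The identification of the effective problem in general geometry was left open.

For (2), the results of L. Caffarelli, K.-A. Lee and A. Mellet [5], [6] in the regime with pinning are one-dimensional. W. Feldman and Z. Huang [10] proved the expected rate independent limit, in all dimensions, for the related laminar condition $\partial_1u=f(u/\varepsilon)$ on a fixed boundary. For a model with a microscopic velocity law, see I. Kim [13].

We show that both expectations are false, and that the first cannot be repaired by another local condition. For every $n\ge2$ we give an open set of media and a profile $u_0$ in the unit ball, with convex dry set, having the following properties.

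* The slope of $u_0$ is strictly inside the pinning interval, and as far below $\inf_e d(e)$ as we wish.
* Near every point, $u_0$ is a uniform limit of supersolutions of (1). Yet for small $\varepsilon$, no supersolution with the boundary values of $u_0$ has a dry point (Theorem 4.1 and Corollary 4.2).
* If (2) is started from $u_0$, the top of the dry set descends in a short time $t$ by an amount between $ct$ and $Vt$, up to $O(\varepsilon)$. The constants $c,V>0$ do not depend on $\varepsilon$ (Theorem 5.1).

Like [1], we start from a half-space ergodic number. Half-space correctors give the local approximations. The obstruction comes from a blow-up argument ending with a Hopf barrier at an extreme point, which resembles the proof of [1, Theorem 2.1].

The new point is that the correctors need not fit together. In [1] any constant can be added to a corrector, whereas here a corrector can only be moved by lattice translations. In our media, fronts tilted slightly to the right rest at integer heights, and fronts tilted slightly to the left rest at half-integer heights. The flat top of a convex dry set would have to do both. Connections of the two orientations between periodic solutions already appear in [9], and the erosion of a layer from its end is familiar from bootstrap percolation [3].

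The paper is arranged as follows.

§1. Introduction.
§2. The medium and the number $d$ in half spaces.
§3. Erosion of the highest dry layer.
§4. Non-existence of a local effective condition.
§5. Motion of the front inside the pinning interval.

We write $B(x,r)$ for an open ball and $B_r=B(0,r)$. The change of variables $w(x,t)=u(\varepsilon x,\varepsilon^2t)/\varepsilon$ reduces (1) and (2) to $\varepsilon=1$. We refer to it as *microscopic variables*.

## 2 The medium and the number $d$ in half spaces

For $s\in\{-1,1\}^n$ put
$$O_s=\{x\mid s_ix_i\le-\tfrac14\text{ for all }i\},\qquad S_s=O_s+\overline B_{1/4},$$
$$\mathcal L_s=\mathbf Z^n\ \text{ if }s_1s_n=1,\qquad \mathcal L_s=\mathbf Z^n+\tfrac12e_n\ \text{ if }s_1s_n=-1.$$
Thus $S_s$ is an orthant with rounded edges. The $C^1$ hypersurfaces $z+\partial S_s$ ($z\in\mathcal L_s$) are called *walls*, and $\Gamma$ is their union. The formula
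$$\operatorname{dist}(x,z+O_s)^2=\sum_i\big((s_i(x_i-z_i)+\tfrac14)^+\big)^2$$
shows that the walls have only finitely many distinct traces on any bounded set. Hence
$$\mathcal N=\{(x,\nu)\mid \nu\text{ is a unit normal, of either sign, to a wall at }x\}$$
is closed.

**Lemma 2.1.** *Let $(x,\nu)\in\mathcal N$ and $\nu_n>0$. Then $x_n$ is within $|\nu-e_n|$ of $\frac12\mathbf Z$. It is within this distance of $\mathbf Z$ if $\nu_1>0$, and of $\mathbf Z+\frac12$ if $\nu_1<0$.*

*Proof of Lemma 2.1.* Write $x=z+o+\mu/4$, where $\mu=\pm\nu$ is the outer normal and $o\in O_s$. If $\mu_i\neq0$, then $\mu_i$ has the sign $s_i$ and $o_i=-s_i/4$. So $|x_n-z_n|=(1-\nu_n)/4$. If $\nu_1\ne0$, then $s_1s_n$ is the sign of $\nu_1$. ∎

For $M>2$ and $0<\tau<1/100$, let $\mathcal Q(M,\tau)$ be the set of continuous periodic functions $Q$ such that
$$1\le Q\le 2M,\qquad Q\ge M\ \text{ where }\operatorname{dist}(\cdot,\Gamma)\le\tau,\qquad Q\le2\ \text{ where }\operatorname{dist}(\cdot,\Gamma)\ge2\tau .\tag{4}$$
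This set has nonempty interior for the uniform norm. In particular it contains trigonometric polynomials.

Put $L=2\sqrt n$. For a closed set $F$ such that $F+\{s_ix_i\le0\text{ for all }i\}\subset F$, define the staircase
$$P_s(F)=\bigcup\{z+S_s\mid z\in\mathcal L_s\cap F\}.$$
It is closed, it is a union of closed balls of radius $1/4$, and its boundary lies in $\Gamma$. Moreover,
$$\{x\mid \overline B(x,L)\subset F\}\subset P_s(F)\subset F.\tag{5}$$
For the first inclusion, choose $z\in\mathcal L_s$ with $\frac14\le s_i(z_i-x_i)<\frac54$ for all $i$.

The following barrier is used repeatedly, often for functions independent of $t$.

**Lemma 2.2.** *Let $w$ be continuous and subcaloric in $\overline B(y,2r)\times[t_0,t_1]$, with $0\le w\le m$. Assume that $w=0$ on $\overline B(y,r)\times[t_0,t_1]$ and that $w(\cdot,t_0)$ is subharmonic. Then*
$$w\le C_0mr^{-1}(|x-y|-r)^+,\qquad C_0=C_0(n)\ge1.$$
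*In particular, any test function touching $w$ from below at a point with $|x-y|=r$ satisfies $|\nabla\varphi|\le C_0m/r$ there.*

*Proof of Lemma 2.2.* Compare $w$, first at time $t_0$ and then at later times, with the radial harmonic function equal to $0$ at radius $r$ and to $m$ at radius $2r$. ∎

**Proposition 2.3.** *If $Q\in\mathcal Q(M,\tau)$, then $d(e)\ge M/(4C_0(L+1))$ for every $e$.*

*Proof of Proposition 2.3.* Choose $s$ with $s_ie_i\ge0$ for all $i$, and let $P=P_s(\{x\cdot e\le0\})$. By (5) and Perron's method, there is a continuous $w$, zero on $P$ and harmonic outside $P$, with
$$\beta(x\cdot e)^+\le w\le\beta(x\cdot e+L)^+.$$
Lemma 2.2 with $r=1/4$ bounds the gradients of test functions on $\partial P\subset\Gamma$ by $4C_0\beta(L+1)$. At any other zero of $w$ these gradients vanish. So $w$ is a supersolution if $4C_0\beta(L+1)\le M$. ∎

Next we define the profile $u_0$. Let $\psi(|x|)$ be the radial harmonic function with $\psi(1)=0$ and $\psi'(1)=-3$. Put
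$$A=\psi(\tfrac12)\ge\tfrac32,\qquad G=16A,\qquad a=\frac1{4\sqrt n},\qquad K_\rho=[-a,a]^n+\overline B_\rho,\qquad K=K_a\subset B_{1/2}.$$
Let $u_0$ be zero on $K$, harmonic in $B_1\setminus K$, and equal to $G$ on $\partial B_1$. The top of $K$ is at height $2a$. Since $\partial K$ is $C^{1,1}$, the gradient of $u_0$ is continuous up to $\partial K$, and
$$G/2\le|\nabla u_0|\le C_0G/a\quad\text{on }\partial K.\tag{6}$$
The upper bound is Lemma 2.2. For the lower bound, compare $u_0$ with $G(x\cdot e-h)/2$, where $\{x\cdot e\le h\}$ is a supporting half space of $K$.

We fix the constants
$$\Lambda=4C_0G(L+2)/a,\qquad M_0=8C_0\Lambda,$$
and assume from now on that $M\ge M_0$.

In microscopic variables we write $N=a/\varepsilon$, $v_0(x)=u_0(\varepsilon x)/\varepsilon$, and
$$\mathcal K(\rho)=[-N,N]^n+\overline B_\rho,\qquad \mathcal K_s(\rho)=\{s_ix_i\le N\text{ for all }i\}+\overline B_\rho .$$
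We have $\mathcal K(\rho)\subset\mathcal K_s(\rho)$, and the two sets coincide in $\{s_ix_i>-N\text{ for all }i\}$.

Let $\varepsilon$ be small and $N/2\le\rho\le N$. Suppose that $w$ is continuous and subcaloric in $B_{1/\varepsilon}\times[0,t_1]$, that $0\le w\le G/\varepsilon$, and that $w(\cdot,0)$ is subharmonic. Then
$$w=0\ \text{ on }\mathcal K(\rho-L-1)\times[0,t_1]\quad\Longrightarrow\quad w\le\Lambda\ \text{ on }\mathcal K(\rho+1)\times[0,t_1].\tag{7}$$
This is Lemma 2.2 with $y\in[-N,N]^n$ and $r=\rho-L-1\ge N/4$.

**Proposition 2.4.** *Let $Q\in\mathcal Q(M,\tau)$. The open sets $V_s=B_1\cap\{s_ix_i>-a/2\text{ for all }i\}$ cover $B_1$. For small $\varepsilon$, problem (1) has a supersolution $u_s^\varepsilon$ in $V_s$ with $u_0\le u^\varepsilon_s\le u_0+\Lambda\varepsilon$.*

*Proof of Proposition 2.4.* We use microscopic variables. Let $P=P_s(\mathcal K_s(N))$. Let $w$ be obtained from the subharmonic function $v_0$ by harmonic replacement in $\varepsilon^{-1}V_s\setminus P$. This open set has an exterior ball at each boundary point, so $w$ is continuous. Also $w$ is subharmonic in $B_{1/\varepsilon}$, and $w\ge v_0$.

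By (5), $w$ vanishes on $\mathcal K(N-L)$. So (7) gives $w\le\Lambda$ on $\mathcal K(N+1)$. The maximum principle outside $\mathcal K(N)$ then gives $w\le v_0+\Lambda$.

Each point of $\partial P\cap\varepsilon^{-1}V_s$ lies in $\Gamma$, and on the boundary of a ball of radius $1/4$ contained in $P\cap\mathcal K(N)$. Since $w$ vanishes on this ball, Lemma 2.2 bounds the gradients of test functions there by $4C_0\Lambda\le M$. At the other zeros they vanish. ∎

## 3 Erosion of the highest dry layer

In this section $\varepsilon=1$. We show that a dry set of size $R$ loses its highest layer in a time of order $R$.

**Proposition 3.1.** *There are $\tau_0>0$ and an integer $T\ge2$, depending only on $n$ and $M$, with the following property. Let $\tau\le\tau_0$, $Q\in\mathcal Q(M,\tau)$, $h\in\mathbf R$ and $R\geq1$, and let $\Omega$ be open. Let $w\ge0$ be l.s.c. in $\Omega\times(0,\infty)$, nondecreasing in $t$, and a supersolution where $x_n>h-4$. Assume that its dry sets $Z(t)$ satisfy*
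$$Z(t)\subset\{|x|\le R,\ x_n\le h\},\qquad \operatorname{dist}(Z(t),\partial\Omega)>3,$$
*and that $w\ge4A(x_n-h-\frac1{10})$. Then*
$$Z(t)\subset\{x_n<h-\tfrac1{50}\}\qquad\text{for }t\ge(2R+3)T^2.$$

The proof rests on the fact that a steep front can stay in place only where it is almost tangent to a wall.

**Lemma 3.2.** *For every $\gamma>0$ there are $\tau_0>0$ and an integer $T\ge2$ with the following property. Let $\tau\le\tau_0$, $Q\in\mathcal Q(M,\tau)$ and $|\nu|=1$. Let $w$ be a supersolution in $B(x,3)\times I$, where $I$ is an open interval of length $T$. Assume that for all $t\in I$*
$$w(x,t)=0,\qquad w(\cdot,t)>0\ \text{ in }B(x+\nu,1-\tfrac1T),\qquad w(\cdot,t)\ge A\ \text{ in }B(x+\nu,\tfrac12).$$
*Then $|x-x'|+|\nu-\nu'|\le\gamma$ for some $(x',\nu')\in\mathcal N$.*

We postpone the proof of the lemma and first deduce the proposition.

*Proof of Proposition 3.1.* Put $\kappa=10^{-6}$, and take $\tau_0$ and $T$ from Lemma 3.2 with $\gamma=\kappa$. Choose $\eta\in\{\frac1{50},\frac1{25}\}$ such that
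$$\operatorname{dist}(h-\eta,\tfrac12\mathbf Z)\ge\tfrac1{100}.\tag{8}$$
The number $h$ is at distance at least $1/4$ from $\mathbf Z$ or from $\mathbf Z+\frac12$. We assume the former. In the other case, replace $x_1$ by $-x_1$ below and use the last assertion of Lemma 2.1.

The sets $Z(t)$ are compact and decrease with $t$. Define
$$X(t)=\max\{x_1\mid x\in Z(t),\ x_n\ge h-\eta\},$$
with $\max\emptyset=-\infty$. It suffices to prove that $X(t+T^2)\le X(t)-1$ for every $t>0$. Suppose that this fails for some $t$, and write $X=X(t)$.

**Step 1.** We find a point at which Lemma 3.2 applies. Let
$$\Phi(x)=x_n-\kappa(x_1-X-1)^2,\qquad m(t')=\max_{Z(t')}\Phi\qquad(t\le t'\le t+T^2).$$
The function $m$ is nonincreasing. The set $Z(t+T^2)$ contains a point with $X-1<x_1\le X$ and $x_n\ge h-\eta$. Hence
$$h-\eta-4\kappa\le m\le h.$$
So there is a subinterval $I$ of length $T$ on which $m$ decreases by at most $1/(10T)$.

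Let $x$ maximize $\Phi$ over the dry set at the right end point of $I$. Then $w(x,\cdot)=0$ on $I$, and
$$x_n\ge h-\eta-4\kappa,\qquad \kappa(x_1-X-1)^2\le\eta+4\kappa\le\tfrac1{10}.\tag{9}$$
Write $\nabla\Phi(x)=pe_1+e_n$, where $p=2\kappa(X+1-x_1)$, and put $\nu=\nabla\Phi(x)/|\nabla\Phi(x)|$. By (9), $|\nu-e_n|\le|p|\le\sqrt\kappa$.

If $\xi\in B(\nu,1-1/T)$, then $2\xi\cdot\nu>|\xi|^2+1/T$. Therefore
$$\Phi(x+\xi)-\Phi(x)\ge\xi\cdot\nu-\kappa|\xi|^2>\frac1{2T},$$
and so $w(x+\xi,\cdot)>0$ on $I$. By (9), the ball $B(x+\nu,\frac12)$ lies above the height $h+\frac25$. Hence $w\ge A$ on it.

**Step 2.** Lemma 3.2 gives $(x',\nu')\in\mathcal N$ within $\kappa$ of $(x,\nu)$. By Lemma 2.1,
$$\operatorname{dist}(x_n,\tfrac12\mathbf Z)<\tfrac1{500}.$$
Together with (8) and (9), this forces $x_n>h-\eta$. Since $x\in Z(t)$, it follows that $x_1\le X$. Thus $p\ge2\kappa$, so $\nu_1>\kappa$ and $\nu_1'>0$.

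Lemma 2.1 now gives $\operatorname{dist}(x_n,\mathbf Z)<\frac1{500}$. As $h-\frac1{25}\le x_n\le h$, this contradicts $\operatorname{dist}(h,\mathbf Z)\ge\frac14$. ∎

For Lemma 3.2 we need the usual stability of viscosity supersolutions, in which the value $+\infty$ is allowed.

**Lemma A ([2], [8]).** *Lower half-relaxed limits of supersolutions satisfy the limiting supersolution inequalities. The l.s.c. envelope of an infimum of supersolutions is a supersolution.*

At a zero of the limit, the cited results give only that $\varphi_t-\Delta\varphi\ge0$ *or* that the gradient bound holds. This implies the gradient bound. Indeed, suppose that the bound fails, and normalize $\varphi$ to vanish at the point. Near the point, $(1-\delta)\varphi+C\varphi^2\le\varphi^+$, so this is again a test function. For small $\delta$ and large $C$ it violates both alternatives.

*Proof of Lemma 3.2.* Suppose that there are counterexamples $(Q_k,w_k,x_k,\nu_k)$ with $\tau_k\to0$ and $I=(0,k)$. After lattice translations and passage to a subsequence, $(x_k,\nu_k)\to(x,\nu)\notin\mathcal N$. We move the origin to $x$.

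**Step 1.** We pass to a stationary limit. Let $w_\infty(y,s)$ be the lower half-relaxed limit of $w_k(y,ks)$, for $0<s<1$. The time derivative disappears from the limiting inequalities.

Put $W=w_\infty(\cdot,\frac12)$. Subtracting $(s-\frac12)^2/\delta$ from a test function and letting $\delta\to0$, we see that $W$ is a stationary supersolution in $B_3$. By (4), its gradient bound is $2M$ everywhere and $2$ outside $\Gamma$.

Moreover $W(0)=0$, the function $W$ is superharmonic in $B=B(\nu,1)$, and $W\ge A$ in $B(\nu,\frac12)$. The maximum principle gives
$$W(y)\ge\psi(|y-\nu|)\qquad\text{for }\tfrac12<|y-\nu|<1.\tag{10}$$

**Step 2.** The walls through $0$ have finitely many tangent hyperplanes there, none of them equal to $\nu^\perp$. Choose a unit vector $e\in\nu^\perp$ which lies in none of them. We claim that there is $c_1>0$ such that
$$W(y)\ge c_1|y|\qquad\text{in }\mathcal C=\{0<|y|<c_1,\ |y/|y|-e|<c_1\}.\tag{11}$$

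Otherwise there are $y_k\to0$ with $y_k/|y_k|\to e$ and $W(y_k)/|y_k|\to0$. Let $\widetilde W$ be the lower half-relaxed limit of $W(|y_k|\,\cdot)/|y_k|$. Then $\widetilde W(e)=0$, and (10) gives $\widetilde W\ge3(y\cdot\nu)^+$.

By the choice of $e$, the rescaled walls avoid a fixed neighborhood of $e$. So the gradient bound for $\widetilde W$ at $e$ is $2$. But $3y\cdot\nu$ touches $\widetilde W$ from below at $e$, a contradiction.

**Step 3.** We show that (11) makes the slope at $0$ infinite. Boundary estimates of this kind are classical; see [7, Chapter 11].

Let $\rho$ be small and $y\in B(\rho\nu,\rho/2)$. For $z\in\partial B$ with $|z|\ge\rho$, the Poisson kernel of $B$ at $(y,z)$ is at least $c\rho|z|^{-n}$. Since $e$ is tangent to $\partial B$ at $0$, (11) gives
$$W(y)\ge c\rho\int_{\mathcal C\cap\partial B,\ |z|\ge\rho}|z|^{1-n}\,dS\ge c_2\,\rho\log\frac1\rho ,$$
where $c_2>0$ does not depend on $\rho$.

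Apply the maximum principle in the annulus $B(\rho\nu,\rho)\setminus \overline B(\rho\nu,\rho/2)\subset B$. It shows that
$$A^{-1}c_2\,\rho\log(1/\rho)\,\psi(|y-\rho\nu|/\rho)$$
touches $W$ from below at $0$. Its gradient there has length $3A^{-1}c_2\log(1/\rho)$, which exceeds $2M$ for small $\rho$. This is a contradiction. ∎

## 4 Non-existence of a local effective condition

In the rest of the paper, $M\ge M_0$, $\tau\le\tau_0$ and $Q\in\mathcal Q(M,\tau)$. Boundary inequalities refer to functions which are l.s.c. up to the boundary.

**Theorem 4.1.** *Let $n\ge2$. The following statements hold.*

(i) *For every direction $e$, $\ d(e)\ge8(M/M_0)\max_{\partial K}|\nabla u_0|$.*

(ii) *Every point of $B_1$ has a neighborhood in which $u_0$ is the uniform limit, as $\varepsilon\to0$, of supersolutions of (1).*

(iii) *If $\varepsilon$ is small, every supersolution of (1) in $B_1$ with $u\ge G/2$ on $\partial B_1$ is positive. In particular, the least supersolution with the boundary value $G$ is the constant $G$.*

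(iv) *No sequence of supersolutions of (1) in $B_1$, with $\varepsilon\to0$, converges to $u_0$ locally uniformly.*

To state the consequence, let $\mathcal S$ assign to each open set $V$ a family $\mathcal S(V)$ of functions, regarded as the supersolutions of an effective problem.

* We call $\mathcal S$ *local* if $u\in\mathcal S(V)$ whenever $V$ is covered by open subsets $V'$ with $u|_{V'}\in\mathcal S(V')$.
* We call $\mathcal S$ *consistent* if it contains the uniform limits of supersolutions of (1) as $\varepsilon\to0$.

Any condition checked at points of contact with test functions is local. This includes (3), conditions involving curvature, and conditions with discontinuous coefficients.

**Corollary 4.2.** *There is no local and consistent $\mathcal S$ whose least element in $B_1$ with the boundary value $G$ is the limit of the least supersolutions of (1).*

*Proof of Corollary 4.2.* By (ii), $u_0\in\mathcal S(B_1)$. So a least element would vanish on $K$. By (iii), the limit is the constant $G$. ∎

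The proof of the theorem uses two lemmas, which are also needed in §5. For $G/2\le g\le G$, put
$$\phi_g(x)=g+3M(|x|^2-1).$$

**Lemma 4.3.** *A supersolution of (1) in $B_1$ with $u\ge g$ on $\partial B_1$ satisfies $u\ge\phi_g$. A supersolution of (2) in $B_1\times(0,\infty)$, with $u\ge G$ on $\partial B_1$ and $u(\cdot,0)\ge u_0$, satisfies $u\ge\phi_G$. Also $u_0\ge\phi_G$.*

*Proof of Lemma 4.3.* We have $\phi_g<0$ for $|x|\le\frac12$. For $|x|>\frac12$ we have $\Delta\phi_g>0$ and $|\nabla\phi_g|>2M$. So $u_0\ge\phi_G$ by the maximum principle.

A negative minimum of $u-\phi_g$, or of $u-\phi_G+\delta t$ with $\delta>0$ in the parabolic case, would be attained at an interior point with $|x|>\frac12$. Both supersolution inequalities fail at such a point. ∎

**Lemma 4.4.** *Let $\varepsilon$ be small. Let $u\ge0$ be l.s.c. on $\overline B_1$, with $u\ge\phi_{G/2}$ and nonempty dry set. Let $h$ be the maximum of $x_n$ on the dry set. Then $u$ is not a supersolution of (1) in $B_1\cap\{x_n>h-4\varepsilon\}$.*

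*Proof of Lemma 4.4.* Suppose that it is. Then $u$ is superharmonic in $B_1\cap\{x_n>h\}$, and the maximum principle gives
$$u\ge\tfrac G4(x_n-h)=4A(x_n-h).$$
Since $u\ge\phi_{G/2}$, the dry set is at a distance from $\partial B_1$ bounded below independently of $\varepsilon$. In microscopic variables, Proposition 3.1 therefore applies with $R=1/\varepsilon$. Since $u$ does not depend on $t$, its dry set lies below $h-\varepsilon/50$. This contradicts the definition of $h$. ∎

*Proof of Theorem 4.1.* Statement (i) follows from Proposition 2.3 and (6). Statement (ii) is Proposition 2.4.

Lemmas 4.3 and 4.4 show that the supersolutions in (iii) have no zeros. They are therefore superharmonic, and bounded below by the infimum of their boundary values. This proves (iii).

For (iv), suppose that $u^\varepsilon\to u_0$ locally uniformly. Choose $r<1$ with $u_0>G/2$ on $\partial B_r$. Statement (iii), with the parameter $\varepsilon/r$, applies to $u^\varepsilon(r\,\cdot)/r$. It gives $u^\varepsilon(0)\ge rG/2$ for small $\varepsilon$, whereas $u_0(0)=0$. ∎

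**Remark 4.1.** For Lipschitz $Q$, the lower end point of the pinning interval is at most $(\int_{[0,1]^n}Q^2)^{1/2}$ ([9, Theorem 1.1]). By (4), this number is less than $3$ for small $\tau$, while (6) gives $|\nabla u_0|\ge12$ on $\partial K$. Thus the slope of $u_0$ lies strictly inside the pinning interval of every direction, and $u_0$ is nevertheless not a limit of solutions.

## 5 Motion of the front inside the pinning interval

We now consider (2) in $B_1\times(0,\infty)$, with
$$u=G\ \text{ on }\partial B_1,\qquad u(\cdot,0)=u_0.\tag{12}$$
Under the law suggested by (3), the profile $u_0$ would be stationary.

**Theorem 5.1.** *Let $n\ge2$. There are constants $c,V>0$, depending only on $n$, $M$ and $\tau$, such that the following hold for small $\varepsilon$.*

(i) *Every supersolution of (2) which is at least the data (12) satisfies*
$$u(x,t)\ge4A(x_n-2a-5\varepsilon+ct)\qquad\text{for }0\le t\le2/c,$$
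*and has no dry point for $t\ge2/c$.*

(ii) *There is a continuous supersolution of (2) with the data (12) which vanishes on $K_{a-Vt-(L+2)\varepsilon}$ for $0\le t\le a/(4V)$.*

*Consequently, for $0\le t\le\min\{2/c,\,a/(4V)\}$, the height $h^\varepsilon(t)$ of the dry set of the least supersolution satisfies*
$$ct-5\varepsilon\ \le\ 2a-h^\varepsilon(t)\ \le\ Vt+(L+2)\varepsilon .$$

*Proof of Theorem 5.1.* Steps 1 and 2 prove (i). Steps 3 and 4 prove (ii).

**Step 1.** We show that the dry set never rises above $h_0=2a+4\varepsilon$. Let $W_0$ be the l.s.c. envelope of $\inf_{t\ge0}u(\cdot,t)$, and put $W=\min(W_0,u_0)$. By Lemma 4.3, $W\ge\phi_G$. We claim that $W$ is a supersolution of (1) in $B_1\setminus K$.

Let $\varphi$ touch $W$ strictly from below at $x\notin K$. If $W(x)=u_0(x)$, then $\Delta\varphi(x)\le0$, because $u_0$ is harmonic there. Otherwise $W(x)=W_0(x)<u_0(x)$. Choose $x_k\to x$ and $t_k\ge0$ with $u(x_k,t_k)\to W_0(x)$. For a small fixed $r$, let $(y_k,s_k)$ minimize
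$$u(y,t)-\varphi(y)+(t-t_k)^2/k\qquad\text{over }\overline B(x,r)\times[0,\infty).$$
Then $y_k\to x$, $u(y_k,s_k)\to W_0(x)$ and $(s_k-t_k)/k\to0$. Since $u(\cdot,0)\ge u_0$, we have $s_k>0$ for large $k$. Passing to the limit in the supersolution inequalities, as in Lemma A, proves the claim.

Lemma 4.4 now shows that $W>0$ for $x_n>h_0$. By the maximum principle,
$$u\ge W\ge\tfrac G2(x_n-h_0)=8A(x_n-h_0).\tag{13}$$

**Step 2.** We iterate Proposition 3.1. Let $\tilde u$ be the l.s.c. envelope of $\inf_{t'\ge t}u(x,t')$. By Lemma A it is a supersolution for $t>0$. It is nondecreasing in $t$, and $W\le\tilde u\le u$. Put
$$c=\frac1{200T^2},\qquad t_k=4\varepsilon T^2k,\qquad h_k=h_0-\frac{k\varepsilon}{50},\qquad H(t)=h_0+\frac{\varepsilon}{50}-ct .$$
Note that $H(t_{k+1})=h_k$. We prove by induction, as long as $t_k\le2/c$, that
$$\tilde u(x,t)>0\qquad\text{for }x_n>h_k,\ t>t_k.\tag{14}$$
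For $k=0$ this follows from Step 1.

Assume (14) for the indices up to $k$. Then $\tilde u$ is positive, hence supercaloric, in the region
$$\{x\in B_1,\ x_n>H(t),\ 0<t\le\min(t_{k+1},2/c)\}.$$
Consider the caloric function
$$b(x,t)=\frac{4A}{c}\big(e^{c(x_n-H(t))}-1\big).$$
In this region $0\le x_n-H(t)\le3$, so
$$4A(x_n-H(t))\le b\le5A(x_n-H(t))\le G.$$
By (13), $b\le\tilde u$ on the parabolic boundary of the region. Hence
$$\tilde u\ge4A(x_n-H(t))\qquad\text{for }0<t\le\min(t_{k+1},2/c).\tag{15}$$

By monotonicity in $t$, or by (13) if $k=0$, we obtain
$$\tilde u\ge4A(x_n-h_k-\varepsilon/50)\qquad\text{for all }t>t_k.$$
Thus Proposition 3.1 applies in microscopic variables, from the time $t_k$, with $R=1/\varepsilon$. Since $\varepsilon^2(2R+3)T^2\le t_{k+1}-t_k$, it yields (14) for $k+1$.

So (15) holds up to the time $2/c$, and this gives the inequality in (i). At that time the right side of (15) is positive on $\overline B_1$. By monotonicity, $\tilde u$ stays positive afterwards.

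**Step 3.** For (ii) we work in microscopic variables and prescribe a decreasing sequence of dry sets. Put $\theta=\tau/3$.

For $N/2\le\rho\le N-1$, let $\delta_s(y)$ be the distance from $y$ to the complement of $P_s(\mathcal K_s(\rho))\cap\mathcal K(\rho)$. For integers $0\le j\le N/2$ put
$$q_{s,j}(y)=\theta\Big(j-\frac N2-\min_is_iy_i\Big)^+,$$
$$D_j(\rho)=\bigcup_s\ \bigcup\big\{\overline B(y,\tfrac18)\ \big|\ \delta_s(y)\ge\tfrac18+q_{s,j}(y)\big\}.$$
In words, each of the $2^n$ staircases is peeled off, starting from the side opposite to its own orthant.

The sets $D_j(\rho)$ are compact and decrease with $j$. They satisfy
$$\mathcal K(\rho-L-1)\subset D_j(\rho)\subset\mathcal K(\rho).\tag{16}$$
Indeed, if $y\in\mathcal K(\rho-L-1)$ and $s_iy_i\ge0$ for all $i$, then $q_{s,j}(y)=0$, and $\delta_s(y)\ge1$ by (5).

We claim that for $j\ge1$ and $x\in\partial D_j(\rho)$,
$$\operatorname{dist}(x,\Gamma)\le\tau\qquad\text{or}\qquad B(x,\theta/2)\subset D_{j-1}(\rho).\tag{17}$$
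Choose $s$ and $y$ with $|x-y|=\frac18$ and $\delta_s(y)\ge\frac18+q_{s,j}(y)$. The function $\delta_s$ is $1$-Lipschitz, and $q_{s,j}$ is $\theta$-Lipschitz.

*Case $q_{s,j}(y)\ge\theta$.* Here $q_{s,j-1}(y)=q_{s,j}(y)-\theta$. So $\delta_s\ge\frac18+q_{s,j-1}$ on $B(y,\theta/2)$, and the second alternative holds.

*Case $q_{s,j}(y)<\theta$.* Here $q_{s,j}\le2\theta$ on $B(y,1)$. This ball lies in $\{s_ix_i>-N\text{ for all }i\}$, where the staircase is contained in $\mathcal K(\rho)$. The point $x$ belongs to one of the sets $z+S_s$ which form the staircase.

Suppose that $\operatorname{dist}(x,\Gamma)>3\theta$. Then $\operatorname{dist}(x,z+O_s)<\frac14-3\theta$. So there is a point $y'$ with
$$|y'-x|\le\tfrac18-\theta,\qquad \operatorname{dist}(y',z+O_s)\le\tfrac18-2\theta.$$
It follows that $\delta_s(y')\ge\frac18+2\theta\ge\frac18+q_{s,j}(y')$. Then $x$ is an interior point of $D_j(\rho)$, a contradiction. This proves (17).

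Let $\rho_k=N-1-k(L+2)$, as long as $\rho_k\ge N/2$. List the sets $D_j(\rho_k)$ in the order of increasing $k$, and for each $k$ in the order of increasing $j$. Call them $E_0,E_1,\dots$. Put $E_{-1}=\mathcal K(N)$, and take all the sets after the last one to be empty.

By (16), the $1$-neighborhood of $D_0(\rho_k)$ is contained in the preceding set of the list. Hence the $E_l$ decrease, and by (17), for every $l\ge0$ and $x\in\partial E_l$,
$$\operatorname{dist}(x,\Gamma)\le\tau\qquad\text{or}\qquad B(x,\theta/2)\subset E_{l-1}.\tag{18}$$

**Step 4.** Put $\sigma=\theta^3/(512\,nC_0\Lambda)$. Starting from $w(\cdot,0)=v_0$, define $w$ successively for $l\sigma<t\le(l+1)\sigma$ as follows. We set $w=0$ on $E_l$ and $w=G/\varepsilon$ on $\partial B_{1/\varepsilon}$, and we solve the heat equation in $B_{1/\varepsilon}\setminus E_l$.

These domains have exterior balls and the data are compatible, so $w$ is continuous. It is subcaloric, it is caloric where it is positive, and $0\le w\le G/\varepsilon$. By (7) and (16), $w\le\Lambda$ within distance $1$ of $E_l$ for all $t\le(l+1)\sigma$.

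It remains to check the gradient bound at a point $x\in\partial E_l$, for $l\sigma<t\le(l+1)\sigma$. At all other zeros, test functions have zero spatial gradient. The point $x$ lies on the boundary of a ball of radius $1/8$ contained in $E_l$. We follow the two alternatives of (18).

If $\operatorname{dist}(x,\Gamma)\le\tau$, we apply Lemma 2.2 with $r=1/8$ and $t_0=0$. It gives
$$|\nabla\varphi|\le8C_0\Lambda\le M\le Q(x).$$

If $B(x,\theta/2)\subset E_{l-1}$, then $w(\cdot,l\sigma)=0$ on this ball. For $y_0\in \overline B(x,\theta/4)$, compare $w$ in $B(y_0,\theta/4)$ with the caloric function
$$16\Lambda\theta^{-2}\big(|y-y_0|^2+2n(t-l\sigma)\big).$$
We obtain $w\le32n\Lambda\sigma\theta^{-2}$ on $\overline B(x,\theta/4)\times[l\sigma,(l+1)\sigma]$. Now apply Lemma 2.2 with $t_0=l\sigma$, to a ball of radius $\theta/16$ contained in $E_l$ and passing through $x$. It gives
$$|\nabla\varphi|\le512\,nC_0\Lambda\sigma\theta^{-3}=1\le Q(x).$$

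Thus $w$ is a supersolution. Each radius $\rho_k$ is used for a microscopic time at least $N\sigma/2$. So the index in use at the microscopic time $t$ satisfies $k\le2t/(N\sigma)$, and by (16) the dry set contains $\mathcal K(N-(k+1)(L+2))$. In the original variables this is (ii), with
$$V=\frac{2(L+2)}{a\sigma}.$$
The restriction $Vt\le a/4$ guarantees that $\rho_k\ge N/2$.

The last assertion of the theorem follows from (i) and (ii), since the bound in (i) is common to all supersolutions. ∎

**Remark 5.1.** The finite speed reflects a balance of scales. A step of height $\varepsilon$ travels along the top of the dry set at a speed of order $1/\varepsilon$, and so lowers a top of unit length at a rate of order one. A plane front has no end from which such a step can start. This is why the numbers $d(e)$ do not detect the motion.

**Remark 5.2.** Theorem 5.1 bounds the displacement of the front from both sides. It does not identify the limiting velocity law, nor prove that the solutions of (2) converge. Our media have large contrast, and we do not know whether the same phenomena occur for $Q$ close to a constant.
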